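\documentclass[12pt,aps,prb,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{THE EXACT ERROR OF HARMONIC BALANCE FOR NON LINEAR OSCILLATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find where harmonic balance with any number of harmonics departs from Lindstedt-Poincare theory, and by how much. In an analytic anharmonic well the method is never exact, and its frequency at small energy is too low. For the hardening Duffing oscillator we determine the error to within a factor of two at every order and every coupling. For the Lotka-Volterra model with unequal rates the balance equations can fail to have any small solution.
\end{abstract}
\maketitle

\section{INTRODUCTION}
Harmonic balance and the Lindstedt-Poincare method do not always give the same series for the frequency of an oscillator. Bhattacharjee, Dutta and Sarkar\cite{bds} traced one disagreement, for a quadratic force, to the neglect of the second harmonic. They noted another in the Lotka-Volterra model, and found agreement when the force is odd. These observations concern the first correction to the frequency. Garc\'ia-Salda\~na and Gasull\cite{gg} later compared the two series up to the third approximation for the Duffing oscillator and up to the second for a general potential. Low order balance is also a classical tool at a Hopf bifurcation.\cite{mees} For sufficiently many harmonics, the convergence theory of Urabe and Stokes\cite{urabe} and its recent extensions\cite{steyer,kb} give upper bounds on the error. To our knowledge, the actual size and sign of the frequency error at a general order have not been determined.

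Here we determine them. For any analytic oscillator of amplitude $A$, balance of $N$ harmonics agrees with perturbation theory below order $A^{2N}$, and Eq.~\eqref{main} gives the error at that order. For motion in a potential, Eq.~\eqref{sign} shows that the agreement always ends at a finite order, with or without reflection symmetry, and Eq.~\eqref{largeN} gives the error for large $N$ at any energy. For the hardening Duffing oscillator neither limit is needed: the approximate frequencies increase with $N$ and obey the two-sided bound \eqref{duff} at every coupling. Finally, we show that truncation can destroy the center of the Lotka-Volterra model.

Some of our tools are well known. These are the weighting of a residual by an adjoint solution,\cite{br} the quadratic accuracy of variational approximations to nonlinear eigenvalue problems,\cite{ccm} the use of Maupertuis principles with trial orbits,\cite{gkn} and the addition of an auxiliary damping to a conservative system.\cite{unfold}

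\section{HARMONIC BALANCE AND LINDSTEDT-POINCARE PERTURBATION THEORY}
Consider
\begin{equation}\label{osc}
\ddot x+x=F(x,\dot x),
\end{equation}
where $F$ is real analytic and has no constant or linear terms. We put $\theta=\Omega t$, and denote derivatives in $\theta$ by primes and averages by $\langle\cdot\rangle$. Let $P$ project onto the harmonics $0,1,\dots,N$, and let $Q=1-P$.

Harmonic balance seeks a trigonometric polynomial $x_N$ of degree $N$ whose first harmonic is $A\cos\theta$. At given $A$ there is one more equation than there are unknowns. We therefore add a damping $\eta_N$ and solve
\begin{equation}\label{hb}
P\mathcal F(x_N,\Omega_N,\eta_N)=0,\qquad
\mathcal F(x,\Omega,\eta)=\Omega^2x''+\eta x'+x-F(x,\Omega x').
\end{equation}
This is a solution of the ordinary balance equations precisely when $\eta_N=0$. For the exact problem, $N=\infty$, we drop the subscript.

Write $x_N=A(\cos\theta+h)$, where $h$ has no first harmonic, and divide Eq.~\eqref{hb} by $A$. The linearization at $A=0$ is
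\[
(h,\delta\Omega,\eta)\mapsto h''+h-2\,\delta\Omega\cos\theta-\eta\sin\theta .
\]
This is an isomorphism onto $L^2$ for $h$ in the Sobolev space $H^2$, and it respects truncation. The implicit function theorem gives, for every $N\le\infty$, a locally unique solution analytic in $A$. There are no other small nonzero solutions with frequency near $1$, up to a shift of phase. Indeed, the equations for the harmonics other than the first give $\|x_N-A\cos\theta\|\le C\|x_N\|^2$, so $A\ne0$ and $h=O(A)$.

By uniqueness, $\eta\equiv0$ if the origin is a center, and the expansion of $\Omega$ is then the Lindstedt-Poincare series. If $F$ is even in $\dot x$, then $x_N$ is even and $\eta_N\equiv0$ for all $N$.

To obtain the Taylor series we put $z=\frac12Ae^{i\theta}$ and expand
\[
x_N=\sum c_{jk}z^j\bar z^k,\qquad \Omega_N^2=1+\sum_{l\ge1}\nu_l(z\bar z)^l,\qquad \eta_N=\sum_{l\ge1}\zeta_l(z\bar z)^l .
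\]
Here $c_{00}=0$ and $c_{10}=c_{01}=1$, and all other $c_{jk}$ with $|j-k|=1$ or $|j-k|>N$ vanish. The coefficient of $z^j\bar z^k$ in $\mathcal F$ contains one new unknown. It is $[1-(j-k)^2]c_{jk}$ if $|j-k|\ne1$, it is $-\nu_k+i\zeta_k$ if $j=k+1$, and it is the conjugate of the latter type if $k=j+1$. All other terms are fixed by equations $(j',k')\neq(j,k)$ with $j'\le j$ and $k'\le k$.

The equations with $j,k\le N$ thus form a closed system, which truncation does not affect. Setting $n=N+1$, we conclude that every term of $e=x-x_N$ is divisible by $z^n$ or $\bar z^n$, and that
\begin{equation}\label{Cdef}
(\Omega^2-\Omega_N^2)-i(\eta-\eta_N)=C_N(z\bar z)^N+O(A^{2N+2})
\end{equation}
for some constant $C_N$.

Two series in $z$ alone will determine $C_N$. The first is $X=x|_{\bar z=0}$, and the second solves the adjoint of the equation linearized about $X$:
\begin{align}
X''+X&=F(X,X'), & X&=z+\sum_{m\ge2}\beta_mz^m,\label{X}\\
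\Psi''+\Psi&=F_x(X,X')\Psi-\big(F_{\dot x}(X,X')\Psi\big)', & \Psi&=z+\sum_{m\ge2}\psi_mz^m.\label{Psi}
\end{align}
Since $(z^m)'=imz^m$, both are found recursively by division by $1-m^2$.

Let $\equiv$ denote equality up to multiples of $z^{n+1}$ and $\bar z^n$. Then $e$ is equivalent to $z^n$ times a polynomial in $\bar z$ with constant term $\beta_n$. Terms quadratic in $e$ can be dropped, and in terms linear in $e$ the coefficients can be evaluated at $z=0$, where $x=\bar X$. If $\bar L$ is the linearization of Eq.~\eqref{osc} about $\bar X$, it follows that
\[
\mathcal F(x,\Omega,\eta)-\mathcal F(x_N,\Omega_N,\eta_N)\equiv \bar Le-C_Nz^n\bar z^{n-1}.
\]
The left side contains only harmonics with $|j-k|\ge n$, and the only such monomial that survives is $z^n$. Its coefficient can be read from the right side, so
\[
\bar Le-C_Nz^n\bar z^{n-1}\equiv(1-n^2)\beta_nz^n .
\]
Multiply by $\bar\Psi$, which is divisible by $\bar z$, and take the coefficient of $z^n\bar z^n$. By Eq.~\eqref{Psi}, $\bar\Psi\bar Le$ is a derivative in $\theta$ and contributes nothing. Hence $C_N=(n^2-1)\beta_n\bar\psi_n$, and \emph{for every analytic $F$ and every $N\ge1$,}
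\begin{equation}\label{main}
(\Omega^2-\Omega_N^2)-i(\eta-\eta_N)=N(N+2)\,\beta_{N+1}\bar\psi_{N+1}\left(\frac A2\right)^{2N}+O(A^{2N+2}).
\end{equation}

If $F$ depends on $x$ alone, the linearized equation is self-adjoint and is solved by $X'$. Then $\psi_m=m\beta_m$ is real, and
\begin{equation}\label{pot}
\Omega^2-\Omega_N^2=N(N+1)(N+2)\,\beta_{N+1}^2\left(\frac A2\right)^{2N}+O(A^{2N+2}).
\end{equation}
For $F=-\lambda x^2$ one checks that $X=z(1-\lambda z/6)^{-2}$, so
\begin{equation}\label{quad}
\Omega^2-\Omega_N^2=N(N+1)^3(N+2)\left(\frac{\lambda A}{12}\right)^{2N}+O(A^{2N+2}).
\end{equation}
At $N=1$ this is $\lambda^2A^2/6$, the discrepancy found in Ref.~\onlinecite{bds}. For $F=-\lambda x^3$ we have $X=z(1-\lambda z^2/8)^{-1}$. If $n$ is the first odd harmonic discarded, then
\begin{equation}\label{cub}
\Omega^2-\Omega_N^2=n(n^2-1)\left(\frac{\lambda A^2}{32}\right)^{n-1}+O(A^{2n}).
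\end{equation}

It matters how the approximate orbit is labeled. A common choice\cite{gg} is $x_N(0)=x(0)=a$. At fixed $A$ the two initial values differ by $2\beta_{N+1}(A/2)^{N+1}+O(A^{N+2})$. For $F=F(x)$ and $N\ge3$, this choice therefore gives
\begin{equation}\label{turn}
\Omega_N^2-\Omega^2=2\nu_1\beta_{N+1}\left(\frac a2\right)^{N+2}+O(a^{N+3}).
\end{equation}
About half of the correct orders are lost.

\section{ACTION INTEGRAL AND THE SIGN OF THE ERROR}
Equation~\eqref{pot} leaves open the sign of the error when $\beta_{N+1}=0$, and says nothing at finite amplitude. To treat both questions for $\ddot x+V_x(x)=0$, we label exact and approximate orbits by their mean energy
\[
E=\tfrac12\Omega^2\langle x'^2\rangle+\langle V(x)\rangle .
\]
We write the exact orbit as $x=\sum a_m\cos m\theta$. The balance equations and the energy condition together say that
\begin{equation}\label{S}
S(x,\Omega)=\frac\Omega2\langle x'^2\rangle+\frac{E-\langle V(x)\rangle}{\Omega}
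\end{equation}
is stationary in $\Omega$ and in the retained coefficients. The stationary value is the action $I_N=\Omega_N\langle x_N'^2\rangle$. Stationarity also gives $dI_N/dE=1/\Omega_N$.

First let $V=x^2/2+O(x^3)$ be analytic and not quadratic. Put $E=\varepsilon^2/2$ and $x=\varepsilon y$. Then $S/\varepsilon^2$ is analytic in $\varepsilon$, $\Omega$ and the even function $y\in H^1$. At $\varepsilon=0$ it is stationary at $y=\cos\theta$, $\Omega=1$, with quadratic part
\begin{equation}\label{hess}
-\tfrac12y_0^2+\delta y_1\,\delta\Omega+\tfrac14\delta\Omega^2+\tfrac14\sum_{m\ge2}(m^2-1)y_m^2 .
\end{equation}
This form is nondegenerate and does not couple retained to discarded harmonics. So the exact and truncated stationary points are analytic in $\varepsilon$. Subtracting their equations shows that the retained variables differ by $O(\varepsilon)\|Qy\|_{H^1}$. Taylor expansion about the exact stationary point then gives
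\begin{equation}\label{action}
I_N-I=\frac{1+O(\varepsilon)}4\sum_{m>N}(m^2-1)a_m^2 .
\end{equation}

The sum cannot vanish identically. Suppose that it did, so that $x=\sum_{|j|\le d}c_je^{ij\theta}$ with $c_{-j}=c_j$ and $c_1c_d\ne0$ on some interval of energies. Put $\nu=\Omega^2$. Differentiating $\frac12\nu x'^2+V(x)=E$ in $E$ gives
\[
\tfrac12\nu_Ex'^2+\nu(x'x_E'-x''x_E)=1 .
\]
The bracket has no harmonic $2d$, so $\nu_E=0$. Let $f=x_E+i\rho x'$, with coefficients $f_j=\partial_Ec_j-\rho jc_j$, and choose $\rho$ so that $f_d=0$. Then $x'f'-x''f=1/\nu$, and in particular $f\neq0$.

If $j$ is the largest index with $f_j\ne0$, the left side contains the term $d(d-j)c_df_je^{i(d+j)\theta}$. This forces $j=-d$. Since $f_{-d}=2\rho dc_d$, we get $\rho\ne0$. If $d\ge2$, then $0=f_{-1}-f_1=2\rho c_1$, which is impossible. If $d=1$, then $V_x=\nu(x-c_0)$ is linear, which was excluded.

The discarded harmonics therefore have a finite lowest order $r$ in $\varepsilon$, and $r\ge N+1$ by Sec.~II. Write $a_m=b_m\varepsilon^r+O(\varepsilon^{r+1})$ for $m>N$. The symmetry $\theta\to\theta+\pi$ makes $I_N-I$ even in $\varepsilon$, so it is analytic in $E$ and its expansion can be differentiated. We find that \emph{for every analytic anharmonic well and every $N$,}
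\begin{equation}\label{sign}
\Omega^2-\Omega_N^2=c\,(2E)^{r-1}\big(1+O(E)\big),\qquad c=r\sum_{m>N}(m^2-1)b_m^2>0 .
\end{equation}
Harmonic balance never reproduces the whole perturbation series, and its first wrong coefficient is always too small.

Next fix any nonconstant periodic orbit of a smooth potential, and let $N\to\infty$. We first check that the linearized equations, including the energy condition, have no even periodic solution $(f,\delta\nu)\neq0$. The linearized energy is constant in $\theta$ and has zero mean. Its value at the turning point $\theta=0$ gives $f(0)=0$, and hence $f=-\delta\nu\,\theta x'/2\nu$. Then $f'(\pi)=0$ forces $\delta\nu=0$.

As a map $H^1\times\mathbb R\to H^{-1}\times\mathbb R$, the linearization is a diagonal isomorphism plus a compact operator. It is therefore invertible, and its truncations have uniformly bounded inverses for large $N$. Put
\[
\tau=\|Qx\|_{L^2},\qquad \tau_1=\|Qx_E\|_{L^2},\qquad K_>=\langle(Qx')^2\rangle .
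\]
Since $K_>=-\langle x''Qx\rangle=O(\tau)$, the pair $(Px,\nu)$ satisfies the truncated equations up to $O(\tau)$. As in the standard Galerkin theory,\cite{urabe} Newton's method gives a locally unique solution. With $e=x-x_N$ and $\delta=\Omega^2-\Omega_N^2$, it satisfies
\[
\|Pe\|_{H^1}+\|e\|_{L^2}+|\delta|=O(\tau).
\]

We compute the average of $x_E$ against the residual $R=\Omega_N^2x_N''+V_x(x_N)$ in two ways. First, $R=QV_x(x_N)=-\nu Qx''+O(\tau)$ in $L^2$, so
\[
\langle x_ER\rangle=\tfrac12\nu\,\partial_EK_>+O(\tau\tau_1).
\]
Second, expanding $R$ about $x$ and using $\nu x_E''+V_{xx}x_E=-\nu_Ex''$,
\[
\langle x_ER\rangle=\delta\langle x_E'x_N'\rangle-\nu_E\langle x'e'\rangle+O(\tau^2).
\]
Equality of the two mean energies gives
\[
\langle x'e'\rangle=\tfrac14K_>-\frac{\delta}{4\nu}\langle x_N'^2\rangle+O(\tau^2).
\]
Combining the three relations,
\[
\delta\Big[\langle x_E'x_N'\rangle+\frac{\nu_E}{4\nu}\langle x_N'^2\rangle\Big]=\frac\Omega2\,\partial_E(\Omega K_>)+O(\tau^2+\tau\tau_1).
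\]
The bracket tends to $I_E/2\Omega=1/2\Omega^2$. Thus, \emph{at any fixed energy, as $N\to\infty$,}
\begin{equation}\label{largeN}
\Omega^2-\Omega_N^2=\big(1+o(1)\big)\,\Omega^3\frac{d}{dE}\Big[\frac\Omega2\sum_{m>N}m^2a_m^2\Big]+O(\tau^2+\tau\tau_1).
\end{equation}
The quantity in square brackets is the action carried by the discarded harmonics.

For example, for $\ddot x+x+\lambda x^2=0$ the orbit is a linear function of $\mathrm{sn}^2$. Its Fourier coefficients\cite{dlmf} are $a_m=12\Omega^2mq^m/[\lambda(1-q^{2m})]$ for $m\geq1$, where the nome $q$ increases with $E$. The remainder in Eq.~\eqref{largeN} is $O(N^3q^{2N})$. At every energy below the barrier, therefore,
\[
\Omega^2-\Omega_N^2\sim\frac{144\,\Omega^8}{\lambda^2(1-q^2)}\,\frac{d\ln q}{dE}\,N^5q^{2N+2}.
\]

\section{THE ANHARMONIC OSCILLATOR}
We now take
\begin{equation}\label{D}
\ddot x+\omega^2x+\lambda x^3=0,\qquad \lambda>0,\quad\omega\ge0,
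\end{equation}
and again label orbits by the first harmonic $A$. Only odd harmonics are used, so $N$ is odd and the first discarded harmonic is $n=N+2$.

The exact solution is $a\,\mathrm{cn}(pt,k)$ with $p^2=\omega^2+\lambda a^2$ and $k^2=\lambda a^2/2p^2$. Since $k^2\le\frac12$, its nome satisfies $q\le e^{-\pi}<0.0433$. Its Fourier coefficients are\cite{dlmf}
\begin{equation}\label{cn}
a_m=\Omega\sqrt{\frac{32}\lambda}\,\frac{q^{m/2}}{1+q^m},\qquad u_m:=\frac{a_m}{a_1}=\frac{(1+q)q^{(m-1)/2}}{1+q^m}.
\end{equation}
We shall prove the following. \emph{For every $A>0$ and every odd $N$, the balance equations have exactly one solution with nonnegative cosine coefficients. The frequencies satisfy $\Omega_1<\Omega_3<\dots<\Omega$, and}
\begin{equation}\label{duff}
\frac12\,n(n^2-1)u_n^2\;\le\;1-\frac{\Omega_N^2}{\Omega^2}\;\le\;\frac32\,n(n^2-1)u_n^2 .
\end{equation}

For a cosine series $f$, let $f_m$ or $[f]_m$ denote its coefficients, and let $\|f\|=\sum|f_m|$. This norm is submultiplicative. We write $f\succeq0$ if all $f_m\ge0$, a property preserved by products. For series with odd harmonics we put $(f,g)=\sum f_mg_m=2\langle fg\rangle$. With $x_N=Av$ and $\mu=\lambda A^2$, the balance equations for the squared frequency $\sigma$ are
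\begin{equation}\label{bal}
(\sigma m^2-\omega^2)v_m=\mu[v^3]_m,\qquad m=1,3,\dots,N,\qquad v_1=1.
\end{equation}
We allow $N=\infty$.

Let $v\succeq0$ be a solution, and put $s=\|v\|-1$. The first equation gives $\sigma=\omega^2+\mu[v^3]_1$, and the others give $v_m\le[v^3]_m/(m^2[v^3]_1)$. Now
\[
[v^3]_m\le2\langle v^2\rangle\|v\|,\qquad [v^3]_1\ge2\langle v^2\cos^2\theta\rangle\ge\langle v^2\rangle .
\]
Summing over $m\geq3$ gives $s\le2(\pi^2/8-1)(1+s)$, so $s<0.88$.

On the other hand, $\sum[v^3]_m=(1+s)^3$ and $[v^3]_1\ge\frac34$, so
\[
1+9s\le\tfrac43(1+s)^3 .
\]
This fails at $s=0.1$ and at $s=0.88$, and by convexity it fails between them. Every nonnegative solution therefore lies in
\[
\mathcal K=\{v\succeq0:\ v_1=1,\ \|v\|\le1.1\}
\]
and has $\sigma\ge\sigma_0:=\omega^2+\frac34\mu$. In particular the exact orbits obey $a/1.1\le A\le a$, so every $A>0$ occurs.

For any $\sigma\ge\sigma_0$, consider the map that keeps $v_1=1$, replaces $v_m$ by $\mu[v^3]_m/(\sigma m^2-\omega^2)$ for $3\le m\le N$, and sets higher harmonics to zero. We have
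\[
\frac{\mu}{\sigma m^2-\omega^2}\le\frac4{3m^2}\le\frac4{27}.
\]
The map sends $\mathcal K$ into itself, since $\frac4{27}(1.1^3-\frac34)<0.1$. Its Lipschitz constant is at most $\frac4{27}\cdot3\cdot1.1^2<0.54$. It thus has a unique fixed point $v^N(\sigma)$.

The map preserves the order $\succeq$. Iteration from $\cos\theta$ shows that $v^N(\sigma)$ increases with $N$, decreases with $\sigma$, and has all retained coefficients positive. Since $[v^3]_1$ contains $\frac32v_m^2$ for each $m\ge3$, the function $G_N(\sigma)=\mu[v^N(\sigma)^3]_1$ increases strictly with $N$.

We also need its variation with $\sigma$. For $\tilde\sigma>\sigma$, put $v=v^N(\sigma)$ and $d=v-v^N(\tilde\sigma)\succeq0$. The contraction estimate gives
\[
(1-0.54)\,\mu\|d\|\le\tfrac43(0.1)(\tilde\sigma-\sigma).
\]
For $m\ge3$,
\[
[v^2\cos m\theta]_1=\tfrac12\big([v^2]_{m-1}+[v^2]_{m+1}\big)\le\tfrac12\big(1.1^2-\tfrac12\big).
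\]
Hence
\begin{equation}\label{lip}
0\le G_N(\sigma)-G_N(\tilde\sigma)\le3\mu[v^2d]_1\le\tfrac13(\tilde\sigma-\sigma).
\end{equation}

The remaining balance equation is $\sigma=\omega^2+G_N(\sigma)$. As $G_N\ge\frac34\mu$, it has exactly one root $\Omega_N^2\ge\sigma_0$, and this root increases strictly with $N$. For $N=\infty$ it is $\Omega^2$, because the exact orbit has positive coefficients. This proves existence, uniqueness and monotonicity.

Put $\Delta=G_\infty(\Omega^2)-G_N(\Omega^2)$. Equation~\eqref{lip} gives
\begin{equation}\label{DD}
\tfrac34\Delta\le\Omega^2-\Omega_N^2\le\Delta ,
\end{equation}
with equality on the right for $N=1$, since $G_1$ is constant. To estimate $\Delta$ we choose the unit of time so that $\Omega=1$, and set
\[
u=v^\infty(1),\quad v=v^N(1),\quad e=u-v,\quad \Lambda=-\frac{d^2}{d\theta^2}-\omega^2,\quad L=\Lambda-3\mu u^2 .
\]
Then $\Lambda u=\mu u^3$ and $\omega^2+\frac34\mu\le1$. Also $e\succeq0$, $e_1=0$, and $e_m=u_m$ for $m\ge n$.

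We begin with the upper bound. The function $U=\sqrt\mu\,u$ solves $\Lambda U=U^3$. By Eq.~\eqref{cn} it depends only on $q$, as does $\omega^2=(1-2k^2)(2K(k)/\pi)^2$ in the present units. Differentiation in $q$ shows that
\[
L\phi=-cu,\qquad \phi_m=m\,\frac{(1+q)(1-q^m)}{(1-q)(1+q^m)}\,u_m ,
\]
for some constant $c$. From $q<0.0433$ we have $u_3<0.0452$, $u_{m+2}/u_m<0.0434$ for $m\ge3$, and
\begin{equation}\label{num}
mu_m\le\phi_m\le1.091\,mu_m,\qquad \sum_{m\ge j}m^3u_m^2\le1.01\,j^3u_j^2\quad(j\ge3\text{ odd}).
\end{equation}
Since $Lu=-2\Lambda u$, the symmetry of $L$ gives $c\,(u,u)=2(\Lambda u,\phi)$. With Eq.~\eqref{num} and $(u,u)\ge1$, this yields
\[
c\le2(1-\omega^2)+0.13\le\tfrac14(9-\omega^2).
\]
Consequently $\chi=\phi-u/8\succeq0$ has $\chi_1=\frac78$, and $L\chi=\frac14\Lambda u-cu$ has nonnegative coefficients for $m\ge3$.

Now consider
\[
R=\mu v^3-\Lambda v=Le+\mu(2u+v)e^2 .
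\]
The second form shows that $(\chi,R)\ge0$. The first shows that $R_1=-\Delta$, that $R_m=0$ for $3\le m\le N$, and that $R_m\le\mu[u^3]_m\le m^2u_m$ for $m\ge n$. Therefore
\begin{equation}\label{up}
\Delta\le\tfrac87\sum_{m\ge n}m^2\phi_mu_m\le1.26\,n^3u_n^2<\tfrac32\,n(n^2-1)u_n^2 .
\end{equation}

For the lower bound we keep $\sigma=1$ and $\omega$ fixed, and replace $\mu$ by a variable $g\in[0,\mu]$. The iteration from $\cos\theta$ shows that $v^N$ is a convergent power series in $g$ with nonnegative coefficients, each of which increases with $N$. Hence $\Delta(g)=G_\infty-G_N$ also has nonnegative Taylor coefficients.

A product of harmonics $j,k,l$ contributes to the harmonic $m$ only if $m\le j+k+l$ and $j\le m+k+l$. Induction along the iteration therefore gives
\[
v^N_m=O\big(g^{(m-1)/2}\big),\qquad v^\infty_m-v^N_m=O\big(g^{\,n-(m+1)/2}\big),
\]
where for $m\ge n$ the second estimate follows from the first. The same count for $m=1$ gives $\Delta(g)=O(g^{n-1})$. It follows that
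\[
\Delta(g)\le(g/\mu)^{n-1}\Delta(\mu).
\]

Let $\ell_N(g)$ be the value of $\frac12(f,\Lambda f)-\frac g4(f,f^3)$ at $f=v^N$. This expression is stationary in the retained coefficients with $m\ge3$, so
\[
\frac{d}{dg}(g\ell_N)=\tfrac12(f,\Lambda f-gf^3)=\tfrac12(1-\omega^2-G_N).
\]
Subtracting the same identity for $N=\infty$ and integrating, we get at $g=\mu$
\[
\ell_N-\ell_\infty=\frac1{2\mu}\int_0^\mu\Delta(g)\,dg\le\frac{\Delta}{2n}.
\]
Direct expansion about $u$ gives, on the other hand,
\[
\ell_N-\ell_\infty=\tfrac12(e,Le)+\tfrac\mu4(4u-e,e^3)\ge\tfrac12(e,Le).
\]
Pointwise, $\omega^2+3\mu u^2\le\omega^2+3.63\mu<5$. Since $e_1=0$, we obtain $(e,Le)\ge(n^2-5)u_n^2$, and so
\begin{equation}\label{low}
\Delta\ge n(n^2-5)u_n^2 .
\end{equation}
For $n=3$ we have $(n^2-5)/(n^2-1)=\frac12$, and no factor is lost in Eq.~\eqref{DD}. For $n\ge5$ we have $\frac34(n^2-5)/(n^2-1)\ge\frac58$. Together with Eq.~\eqref{up}, this proves Eq.~\eqref{duff}.

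In particular, uniformly in $\omega$, $\lambda$ and $A$,
\begin{equation}\label{unif}
0<1-\frac{\Omega_N^2}{\Omega^2}<1.64\,n(n^2-1)\,e^{-\pi(n-1)}.
\end{equation}
The bound is below $7\times10^{-4}$ with two nonzero harmonics and below $4\times10^{-6}$ with three. At $\omega=0$ we have $q=e^{-\pi}$, so Eq.~\eqref{duff} shows that neither the exponential rate nor the power of $n$ can be improved.

\section{LOTKA-VOLTERRA MODEL}
We apply harmonic balance to the populations $x,y$ in
\begin{equation}\label{lv}
\dot x=x-xy,\qquad \dot y=\alpha(-y+xy),\qquad\alpha>0 .
\end{equation}
The point $(1,1)$ is a center for every $\alpha$. Reference~\onlinecite{bds} treats $\alpha=1$, and the perturbation series for general $\alpha$ has been studied to high order by Amore and Fern\'andez.\cite{af}

Put $u=x-1$, $v=y-1$ and $s=\sqrt\alpha$, and measure time in units of $1/s$. The equations become $s\dot u=-v-uv$ and $\dot v/s=u+uv$. Their sum is linear, so it holds exactly after truncation as well. In terms of $w=(\alpha u+v)/(1+\alpha)$ it says that $u=w+\dot w/s$ and $v=w-s\dot w$. Harmonic balance for Eq.~\eqref{lv} is therefore equivalent to harmonic balance for
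\begin{equation}\label{w}
\ddot w+w=-w^2-\gamma w\dot w+\dot w^2,\qquad\gamma=\frac1s-s .
\end{equation}
With $B=(2+i\gamma)/3$ and $\beta_1=\psi_1=1$, Eqs.~\eqref{X} and \eqref{Psi} become
\begin{align}
(m^2-1)\beta_m&=\sum_{j+k=m}\big[(j-1)(k-1)+3Bk\big]\beta_j\beta_k,\label{rb}\\
(m^2-1)\psi_m&=-\sum_{j+k=m}\big[2(m+1)(j-1)+3Bk\big]\beta_j\psi_k .\label{rp}
\end{align}
The first solutions are
\begin{align*}
\beta_2&=B, & \beta_3&=\tfrac98B^2, & \beta_4&=\tfrac1{15}B^2\big(1+\tfrac{39}2B\big),\\
\psi_2&=-B, & \psi_3&=\tfrac38B^2-B, & \psi_4&=-\tfrac1{15}B^2\big(\tfrac72+\tfrac34B\big).
\end{align*}

For $\alpha=1$ the right side of Eq.~\eqref{w} is even in $\dot w$, so $\eta_N=0$. One more step of the recursion gives $\beta_5=119/324$ and $\psi_5=7/324$. The constants in Eq.~\eqref{Cdef}, with $A$ the first harmonic of $w$, are then
\[
C_1=-\frac43,\qquad C_2=-2,\qquad C_3=-\frac{896}{1215},\qquad C_4=\frac{833}{4374}.
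\]
The frequency is too high for $N\le3$ and too low for $N=4$. The sign rule of Sec.~III thus does not extend to forces that depend on the velocity.

For $\alpha\ne1$ we still have $\eta=0$, but the imaginary part of Eq.~\eqref{main} gives
\begin{equation}\label{eta}
\eta_N=N(N+2)\,\mathrm{Im}\big(\beta_{N+1}\bar\psi_{N+1}\big)\left(\frac A2\right)^{2N}+O(A^{2N+2}).
\end{equation}
The coefficient of $(A/2)^{2N}$ is $-3\gamma|B|^2$ for $N=2$ and $-\frac32\gamma|B|^4$ for $N=3$. Neither vanishes. By the uniqueness shown in Sec.~II, the ordinary balance equations then have no small nonconstant solution with frequency near the linear one.

The same happens at every even order. Let $n=N+1\ge3$ be odd. The recursions show that $\beta_m$ and $\psi_m$ are real polynomials in $B$ of degree at most $m-1$. Since $\bar B=\frac43-B$,
\begin{equation}\label{poly}
2i\,\mathrm{Im}(\beta_n\bar\psi_n)=\beta_n(B)\,\psi_n(\tfrac43-B)-\beta_n(\tfrac43-B)\,\psi_n(B).
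\end{equation}
To see that this polynomial is not identically zero, we examine it near $B=0$.

Induction in Eqs.~\eqref{rb} and \eqref{rp} shows that for $m\ge2$, $\beta_m$ is divisible by $B^{\lceil m/2\rceil}$ and $\psi_m$ by $B^{\lfloor m/2\rfloor}$. Let $\hat\beta_m$ and $\hat\psi_m$ be the coefficients of these powers, with $\hat\psi_1=1$, and put
\[
Y=\sum_{m\ \mathrm{even}}(m-1)\hat\beta_mz^m,\qquad Z=\sum_{m\ \mathrm{odd}}\hat\psi_mz^m .
\]
For even $m\ge4$, only even $j$ and $k$ contribute to the lowest power of $B$ in Eq.~\eqref{rb}. For odd $m$, only even $j$ and odd $k$ contribute in Eq.~\eqref{rp}. The recursions reduce to
\[
z\frac{dY}{dz}+Y=Y^2+3z^2,\qquad z\frac{dZ}{dz}-Z=-2YZ .
\]
With $\xi=\sqrt3\,z$, their solutions are
\[
Y=1-\xi\cot\xi,\qquad Z=\frac{z\sin^2\xi}{\xi^2}=\frac{1-\cos2\xi}{6z}.
\]
Every odd coefficient of $Z$ is nonzero. Also $\beta_n(\frac43)>0$, because all terms of Eq.~\eqref{rb} are positive when $B>0$. The second term of Eq.~\eqref{poly} therefore vanishes at $B=0$ to order exactly $(n-1)/2$, while the first vanishes to a higher order.

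So Eq.~\eqref{poly} is a nonzero polynomial in $\gamma$. It is odd and has degree at most $2N$, so it has at most $2N-1$ roots. Since $\gamma$ determines $\alpha$, we reach the following conclusion. \emph{For every even $N$ and all but at most $2N-1$ values of $\alpha$, the balance equations of the Lotka-Volterra model have no nonconstant solution near $(1,1)$ with frequency near $\sqrt\alpha$. For $N=2$ and $N=3$ this holds for every $\alpha\ne1$.} Every exact orbit in that region is nevertheless periodic.

\section{CONCLUSION}
The discrepancy discussed in Ref.~\onlinecite{bds} is the case $N=1$ of Eq.~\eqref{main}. Balance of $N$ harmonics gives the first $N-1$ corrections to the frequency, and adding the right side of that equation supplies the next. Reflection symmetry removes the even harmonics, but it does not make the method exact. To keep the full accuracy for a particle released from rest at $x=a$, one should set the mean energy equal to $V(a)$ rather than impose $x_N(0)=a$. For the hardening Duffing oscillator, the weak coupling error, expressed through the first discarded harmonic, remains correct to within a factor of two all the way to infinite coupling.

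We have proved bounds valid at all orders and all amplitudes only for Eq.~\eqref{D}, and have not optimized the constants $\frac12$ and $\frac32$. For the Lotka-Volterra model, Eq.~\eqref{eta} gives a test at every order, but we have not shown that its coefficient is nonzero for odd $N\ge5$.

\begin{thebibliography}{99}
\bibitem{bds} J. K. Bhattacharjee, D. Dutta and A. Sarkar, \emph{Approximation techniques for non linear oscillators}, arXiv:0904.1793.
\bibitem{gg} J. D. Garc\'ia-Salda\~na and A. Gasull, \emph{The period function and the harmonic balance method}, arXiv:1310.1215.
\bibitem{mees} A. I. Mees and L. O. Chua, IEEE Trans. Circuits Syst. \textbf{26}, 235 (1979); J. L. Moiola and G. Chen, \emph{Hopf Bifurcation Analysis: A Frequency Domain Approach} (World Scientific, 1996).
\bibitem{urabe} M. Urabe, Arch. Rational Mech. Anal. \textbf{20}, 120 (1965); A. Stokes, J. Differential Equations \textbf{12}, 535 (1972).
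\bibitem{steyer} A. Steyer and R. J. Kuether, \emph{Convergence of the harmonic balance method for smooth Hilbert space valued differential-algebraic equations}, arXiv:2111.12620.
\bibitem{kb} F. Kogelbauer and T. Breunung, \emph{When does the method of harmonic balance give a correct prediction for mechanical systems?}, Applicable Analysis (2023), doi:10.1080/00036811.2021.1953482.
\bibitem{br} R. Becker and R. Rannacher, Acta Numerica \textbf{10}, 1 (2001).
\bibitem{ccm} E. Canc\`es, R. Chakir and Y. Maday, J. Sci. Comput. \textbf{45}, 90 (2010).
\bibitem{gkn} C. G. Gray, G. Karl and V. A. Novikov, Rep. Prog. Phys. \textbf{67}, 159 (2004).
\bibitem{unfold} F. J. Mu\~noz-Almaraz, E. Freire, J. Gal\'an, E. Doedel and A. Vanderbauwhede, Physica D \textbf{181}, 1 (2003).
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, Sec.~22.11.
\bibitem{af} P. Amore and F. M. Fern\'andez, \emph{On the application of the Lindstedt-Poincar\'e method to the Lotka-Volterra system}, arXiv:1801.01339.
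\end{thebibliography}
\end{document}
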